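\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ic}{\mathcal{I}}
\newcommand{\oc}{\mathcal{O}}
\newcommand{\Ptw}{\mathbb{P}^2}

\title[A short proof of Ellia's theorem.]{A short proof of Ellia's theorem on globally generated rank two bundles on $\Ptw$.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We recover Ellia's list of the Chern classes of globally generated rank two bundles on $\Ptw$ from Riemann--Roch, B\'ezout's theorem and one explicit $4\times 4$ matrix.
\end{abstract}

\maketitle

\section*{Introduction.}

We work over an algebraically closed field of characteristic zero. A pair of integers $(c,y)$ is \emph{effective} if some globally generated rank two vector bundle on $\Ptw$ has $c_1=c$ and $c_2=y$. \emph{Which pairs are effective?}

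Ellia answered this question in \cite{E1}, and we know of no other proof of his result. For $c^2/4\le y\le 3c^2/4$ he relies on Le Potier's theorem on general stable bundles \cite{LP}. Outside this range there are gaps. He obtains them by liaison, the Cayley--Bacharach condition and a study of numerical characters modelled on Greco and Raciti \cite{GR}. To realize the remaining values he uses Coppens' theorem on base point free linear systems on plane curves \cite{Co} and the resolution of general points.

The proof below needs none of these tools. The gaps come from one elementary lemma, applied first to the given bundle and then to a syzygy bundle. Up to duality and sums of line bundles, all the examples, including those in Le Potier's range, come from drawing lines through a square grid of points.

Here is the notation for the statement. Intervals are intervals of integers, possibly empty. Given $c>0$ and $2\le t\le c/2$, put
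\begin{align*}
A_t&=[(t-1)(c-t+1)+1,\ t(c-t)-1],\\
G_t(0)&=[c(t-1)+1,\ t(c-t)-1],\\
G_t(a)&=[(t-1)(c-a)+a^2+1,\ (t-1)(c-a+1)-1],
\end{align*}
the last for $a\ge1$ with $a^2\le t-3$. Let $G_t$ be the union of $G_t(0)$ and these $G_t(a)$, and let $G=\bigcup_t\,(G_t\cap A_t)$.

\begin{theorem}[Ellia]\label{main}
For $c>0$, the pair $(c,y)$ is effective exactly in the following cases:
\begin{enumerate}
\item $y=0$, or $c-1\le y<c^2/4$ with $y\notin G$;
\item $c^2/4\le y\le 3c^2/4$;
\item $y=c^2$, or $3c^2/4<y\le c^2-c+1$ with $c^2-y\notin G$.
\end{enumerate}
\end{theorem}

\begin{remark}
The introduction of \cite{E1} (we refer throughout to the arXiv version) has $G=\bigcup_t G_t$. The restriction to $A_t$ is made in the body of that paper (Definition 3.5 and Theorem 3.6), so the statement above is the one proved there. The restriction cannot be dropped: for $c=12$ we have $35\in G_4(1)$ and $35<c^2/4$, yet $\oc(5)\oplus\oc(7)$ has Chern classes $(12,35)$.
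\end{remark}

Several ingredients are borrowed. From \cite{E1} we keep the symmetry $y\leftrightarrow c^2-y$, the intervals $A_t$ and the use of the minimal section. Lemma \ref{key} is Schwarzenberger's argument \cite{S} followed by B\'ezout's theorem; Lazarsfeld \cite{La} and Paoletti \cite{Pa} use instability in a similar way to study pencils on curves. For a syzygy bundle, the inequalities of that lemma are the bounds of du Plessis and Wall \cite{dPW}, as extended to three arbitrary forms in \cite{E2} and \cite{JMNR}. Lemma \ref{pf} is a case of Serre's construction, written in Pl\"ucker coordinates. Triple points of three pencils of lines are used in \cite{MV} to study logarithmic bundles, and a count analogous to that of Corollary \ref{middle} is made modulo a prime in \cite{HJJ}. Our contribution is to show that these simple means give the whole theorem. They also give explicit morphisms to $G(1,3)$, and they work in any characteristic (Section \ref{S:G}).

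\section{General facts and a lemma on unstable bundles.}

Finite subschemes are allowed to be empty. If $W\subset\Ptw$ is finite, $\ic_W(e)$ has Chern classes $(e,\deg W)$. If $E$ is a rank two bundle with Chern classes $(c,y)$, a section of $E(e-c)$ with finite zero scheme $W$ gives the Koszul sequence
\begin{equation}\label{kos}
0\to\oc(c-e)\to E\to\ic_W(e)\to0,\qquad y=e(c-e)+\deg W.
\end{equation}

\begin{lemma}\label{dual}
Let $F$ be a globally generated rank two bundle with Chern classes $(c,y)$.
\begin{enumerate}
\item The pair $(c,c^2-y)$ is effective.
\item If $\ic_W(d)$ is a quotient of $F$, with $W$ finite, then there is a rank two bundle with Chern classes $(d,d^2-\deg W)$ which is globally generated outside $W$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The quadruples of sections which fail to generate $F$ at a given point have codimension $3>\dim\Ptw$. So four general sections give a surjection $\oc^4\to F$. The dual of its kernel is a quotient of $\oc^4$ with Chern classes $(c,c^2-y)$.

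(2) Failure at a point outside $W$ has codimension $3$ also for triples of sections of $\ic_W(d)$, so three general sections generate this sheaf outside $W$. They generate it at the finitely many points of $W$ too, since its fibres there have dimension at most two. We get
$$0\to K\to\oc^3\to\ic_W(d)\to0.$$
As a second syzygy of $\oc_W$ on a smooth surface, $K$ is locally free. Its dual has Chern classes $(d,d^2-\deg W)$, and $\oc^3\to K^*$ is onto outside $W$.
\end{proof}

\begin{lemma}\label{key}
Let $E$ be a rank two bundle with Chern classes $(c,y)$, globally generated outside a finite set. If $y<t(c-t)$ for an integer $t$, then there is a sequence \eqref{kos} with
$$0\le e\le t-1\qquad\text{and}\qquad e(c-e)\le y\le ec.$$
\end{lemma}

\begin{proof}
We have $c^2-4y>(c-2t)^2\ge0$, and $c_1^2-4c_2$ is unchanged by twisting. Hence $N=E(-\lceil c/2\rceil)$ has $c_1\in\{0,-1\}$ and $c_2\le0$. By Riemann--Roch,
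$$\chi(N)=2+\tfrac12c_1(c_1+3)-c_2>0.$$
By Serre duality $h^2(N)=h^0(N(-3-c_1))\le h^0(N)$, so $h^0(N)>0$.

Thus the least integer $e$ with $h^0(E(e-c))>0$ satisfies $e\le c/2$. By minimality a nonzero section of $E(e-c)$ vanishes on no curve, which gives \eqref{kos}. In particular $e(c-e)\le y<t(c-t)$. Since $x(c-x)$ is increasing for $x\le c/2$, this forces $e<t$.

The quotient $\ic_W(e)$ is globally generated outside a finite set. So either $e=0$ and $W=\emptyset$, or $e>0$ and $W$ lies on two curves of degree $e$ with no common component. In both cases $\deg W\le e^2$, that is, $y\le ec$.
\end{proof}

\section{Grids and Pfaffians.}

Take affine coordinates $u=x_1/x_0$, $v=x_2/x_0$. The \emph{grid} of size $d$ is the set $X=\{1,\dots,d\}^2\subset\Ptw$. Its \emph{columns} and \emph{rows} are the lines $u=i$ and $v=j$ for $1\le i,j\le d$. Its \emph{diagonals} are the lines $u+v=n$ for $1\le n\le 2d$. We identify a line with a linear form defining it.

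Let $P$ be the product of the columns and $Q$ the product of the rows. These two curves meet transversally in $X$. By Max Noether's theorem \cite[\S5.5]{Fu}, every form vanishing on $X$ therefore lies in the ideal $(P,Q)$.

\begin{lemma}\label{pf}
Let $1\le d\le c$ and let $X=W\sqcup Z$ be a partition of the grid of size $d$. Suppose there are forms $R$ of degree $d$ and $R'$ of degree $c$ whose zero sets in $X$ are $W$ and $Z$ respectively. Then $(c,\,cd-\#Z)$ is effective.
\end{lemma}

\begin{proof}
Since $RR'$ vanishes on $X$, there are forms $P',Q'$ of degree $c$ with $PP'+QQ'+RR'=0$. This says that the Pfaffian of
$$M=\begin{pmatrix}0&P&Q&R\\-P&0&R'&-Q'\\-Q&-R'&0&P'\\-R&Q'&-P'&0\end{pmatrix}:\ \oc(c-d)\oplus\oc^3\longrightarrow\oc(d)\oplus\oc(c)^3$$
is zero. The forms $P,Q,R,R'$ have no common zero, so the alternating matrix $M$ has rank two at every point. Its image $F$ is thus a rank two subbundle of the target. It is globally generated, because the source is.

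The first column is a section of $F(d-c)$ with zero scheme $\{P=Q=R=0\}$. This is the reduced scheme $W$, since $\{P=Q=0\}$ is reduced. By \eqref{kos}, $F/\oc(c-d)$ is torsion free of rank one. The projection to $\oc(d)$ kills the first column and, as the first row shows, maps $F$ onto $\ic_W(d)$. Hence $F/\oc(c-d)\simeq\ic_W(d)$. It follows that $c_1(F)=c$ and $c_2(F)=d(c-d)+\#W=cd-\#Z$.
\end{proof}

\begin{corollary}\label{middle}
Every pair $(c,y)$ with $c>0$ and $c^2/4\le y\le3c^2/4$ is effective.
\end{corollary}

\begin{proof}
Take $d=c$. The $2c$ diagonals partition the grid. List them according to the number of grid points they contain:
$$0,\ 1,\ 1,\ 2,\ 2,\ \dots,\ c-1,\ c-1,\ c.$$
The first $c$ diagonals cover $\lfloor c^2/4\rfloor$ points, and the last $c$ cover the other $\lceil 3c^2/4\rceil$. We can pass from the first choice to the last by repeatedly replacing a chosen diagonal by its successor in the list, when that successor is not already chosen. Each move raises the number of covered points by $0$ or $1$. So some $c$ diagonals cover exactly $y$ points. Apply Lemma \ref{pf} with $R$ their product and $R'$ the product of the other $c$ diagonals.
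\end{proof}

\section{The statement.}

By Corollary \ref{middle} and Lemma \ref{dual}(1), we only have to prove Theorem \ref{main} for $y<c^2/4$. If $(c,y)$ is effective and $y<c-1$, Lemma \ref{key} with $t=1$ gives $y=0$. The values $t(c-t)$ with $0\le t\le c/2$ lie outside $G$ and are realized by $\oc(t)\oplus\oc(c-t)$. Every other $y$ with $c-1\le y<c^2/4$ belongs to exactly one $A_t$.

For such a $y$ we write from now on
$$d=t-1,\qquad z=cd-y.$$
The condition $y\in A_t$ becomes
\begin{equation}\label{range}
t^2-c<z<d^2.
\end{equation}
Moreover $y\in G_t(0)$ means $z<0$, and for $a\ge1$ the condition $y\in G_t(a)$ means
\begin{equation}\label{gap}
(a-1)d<z<a(d-a).
\end{equation}
Note that \eqref{gap} by itself implies $d-a^2\ge2$, which is the constraint $a^2\le t-3$.

\begin{definition}
Following \cite{E1}, we call $y\in A_t$ \emph{admissible} if $y\notin G$, that is, if $z\ge0$ and \eqref{gap} holds for no integer $a\ge1$.
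\end{definition}

Theorem \ref{main} is now reduced to the following statement, whose two implications occupy the next two sections.

\begin{theorem}\label{red}
Let $2\le t\le c/2$ and $y\in A_t$. The pair $(c,y)$ is effective precisely when $y$ is admissible.
\end{theorem}

\section{The proof (gaps).}

Let $F$ be a globally generated rank two bundle with Chern classes $(c,y)$, where $y\in A_t$. Since $y<t(c-t)$, Lemma \ref{key} gives a quotient $\ic_W(e)$ of $F$ with $e\le d$ and $y\le ec$. In particular $z\ge0$.

Suppose that \eqref{gap} holds for some $a\ge1$. Then $z<d^2/4<t^2/2$, so \eqref{range} yields $c>t^2-z>z$. Therefore $ec\ge y=cd-z>c(d-1)$, and $e=d$. By \eqref{kos},
$$\deg W=y-d(c-d)=d^2-z.$$
Lemma \ref{dual}(2) now provides a rank two bundle with Chern classes $(d,z)$, globally generated outside a finite set. Since $z<a(d-a)$, Lemma \ref{key} applies to this bundle, with $a$ in place of $t$. It gives $z\le(a-1)d$, which contradicts \eqref{gap}. So $y$ is admissible. \qed

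\section{The proof (existence).}

Let $y\in A_t$ be admissible and let $X$ be the grid of size $d$. By Lemma \ref{pf} it is enough to find forms $R$ and $R'$ as in that lemma, with $\#Z=z$.

\smallskip
\emph{The form $R$.} We need a form of degree $d$ which is nonzero at exactly $z$ points of $X$. If $z=0$, take $R=P$. Otherwise put $a=\lceil z/d\rceil$. Then $(a-1)d<z\le ad$, and $1\le a\le d$ by \eqref{range}. Admissibility gives $z\ge a(d-a)$. Write
$$z=ab-r,\qquad 0\le r<a.$$
From $a(a-1)\le(a-1)d<z\le ad$ we get $a\le b\le d$.

Take the last $d-a$ columns and the last $d-b$ rows. They leave uncovered the rectangle $[1,a]\times[1,b]$. If $r>0$, take also the diagonal $u+v=r+1$. It contains exactly $r$ points of the rectangle, because $r<a\le b$. Exactly $z$ points of $X$ are now uncovered.

The inequality $ab-r\ge a(d-a)$ shows that $(d-a)+(d-b)\le d$, with strict inequality if $r>0$. So we have used at most $d$ lines. Let $R$ be their product, multiplied by a power of $x_0$ to reach degree $d$. Let $W$ be the set of covered points and $Z=X\setminus W$.

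\smallskip
\emph{The form $R'$.} For $p\in X$ let $L_p$ be the product of the $2d-2$ rows and columns which miss $p$. It is nonzero at $p$ and vanishes on the rest of $X$. Since $c\ge2t>2d-2$, we may take
$$R'=x_0^{\,c-2d+2}\sum_{p\in W}L_p,$$
whose zero set in $X$ is $Z$. This proves Theorem \ref{red}, and with it Theorem \ref{main}. \qed

\section{Morphisms from $\Ptw$ to $G(1,3)$, and other characteristics.}\label{S:G}

Let $q$ be a nonzero scalar of multiplicative order at least $2d$. The points $(1:q^i:q^{i+j})$, $1\le i,j\le d$, form a grid with columns $x_1-q^ix_0$, rows $x_2-q^jx_1$ and diagonals $x_2-q^nx_0$. The incidences between these points and lines are the same as before, so this grid can replace the previous one. The characteristic was used only to ensure these incidences. Hence Theorem \ref{main} holds over every algebraically closed field.

Now suppose that the characteristic does not divide $2c$. In Corollary \ref{middle}, use this grid with $q$ of order exactly $2c$. Up to sign, the relation $PP'+QQ'+RR'=0$ can then be taken to be
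$$(x_1^{2c}-x_0^{2c})+(x_2^{2c}-x_1^{2c})+(x_0^{2c}-x_2^{2c})=0,$$
with each term split into two factors of degree $c$. The entries of $M$ are the Pl\"ucker coordinates of the quotient $\oc^4\to F$. So every pair $(c,y)$ with $c^2/4\le y\le3c^2/4$ comes from a morphism $\Ptw\to G(1,3)$ whose six Pl\"ucker coordinates are products of linear forms.

\end{document}
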